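\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,float,fullpage}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Crash-Tolerant Self-Stabilizing Unison:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fault-tolerant self-stabilizing (FTSS) protocol recovers from an arbitrary initial configuration although some processors crash. Dubois, Potop-Butucaru and Tixeuil showed that asynchronous unison has an FTSS solution on chains and rings, for one crash and a strongly fair daemon. They also gave impossibility results for more crashes, weaker daemons and larger degrees.

In this paper, we give short proofs of both parts. Their protocol is proved correct by a single argument, which uses no potential function and does not distinguish chains from rings: if a correct processor stops, then the highest and the lowest stopped clocks belong to two different crashed processors. The case analyses of the negative results are replaced by one lemma and two schedules. We also make explicit a closure assumption of the original impossibility proofs, and keep it only for the statements that are false without it.
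\end{abstract}

\section{Introduction}\label{sec:intro}

A long-lived distributed system has to survive both corrupted memories and dead processors. \emph{Self-stabilization}~\cite{D74} addresses the first kind of fault, and \emph{FTSS} protocols~\cite{AH93,GP93} address the two together. In the \emph{unison} problem, the clocks of neighbors must stay within one unit of each other, and each clock must be incremented infinitely often. Self-stabilizing solutions have a long history~\cite{GH90,CFG92,BPV04}. A crash raises a new difficulty, since a frozen clock may block its neighbors, which then block theirs.

Dubois, Potop-Butucaru and Tixeuil~\cite{DPT11} studied FTSS unison in asynchronous systems and obtained the results of Table~\ref{table1}. Their final result is that an averaging protocol, $\mathcal{UFTSS}$, tolerates one crash on chains and rings without starving any correct processor. The proof has eighteen lemmas. It treats chains and rings, each with and without a crash, and obtains convergence from a lexicographic potential function.

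The closest later work, and the simplest proof of this kind that we know, is by the same authors and Nesterenko~\cite{DPNT12}. It concerns another protocol, which tolerates a Byzantine processor. Its correctness is shown by merging \emph{islands} of synchronized processors, in six lemmas and four theorems, with chains and rings handled separately and the ring case sketched. That result does not contain the one of~\cite{DPT11}: it synchronizes only correct processors, and an end of the chain may advance by jumps of two rather than by unit increments.

In this paper, we reprove Table~\ref{table1} from the definitions. For the positive result (Section~\ref{sec:positive}), we keep the protocol, the daemon and the stronger of the two specifications of~\cite{DPT11}. Both earlier proofs find a place where progress is guaranteed and spread it through the network, which makes them depend on the topology and on the position of the fault. We first show that the processors that move infinitely often, whichever they are, synchronize with all their neighbors. We then look at the extreme clocks among the \emph{other} processors. Several local observations that we use have counterparts in~\cite{DPNT12}: large drifts shrink as processors move, a moving processor enables a synchronized neighbor, an extreme clock is enabled, and a natural number cannot decrease forever. What is new is the global argument, which needs no islands, no potential and no induction along the network.

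For the negative results (Section~\ref{sec:negative}), the graphs, the initial configurations and the idea of blocking a processor between a lower and a higher neighbor all come from~\cite{DPT11}. Our contribution is Lemma~\ref{lem:broom}, which lets one schedule defeat minimal and priority protocols alike. The proofs of~\cite{DPT11} tacitly assume that a protocol never leaves the synchronized configurations. We call such a protocol \emph{closed}. The starred entries of Table~\ref{table1} are false without this assumption (see Section~\ref{sec:model}), and we prove the others without it.

\begin{table}[!h]
\centering
\begin{tabular}{|c|l|l|l|l|}
\hline
Crashes & Daemon & Graphs & Protocols & Result\\
\hline\hline
$f\geq2$ & strongly fair & chains & any$^\star$ & Impossible (Prop.~\ref{prop:two})\\
$f=1$ & unfair & chains & any & Impossible (Prop.~\ref{prop:unfair})\\
$f=1$ & weakly fair & chains & minimal$^\star$ or priority & Impossible (Prop.~\ref{prop:weak})\\
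$f=1$ & strongly fair & degree $3$ allowed & minimal$^\star$ or priority & Impossible (Prop.~\ref{prop:strong})\\
$f=1$ & strongly fair & chains and rings & $\mathcal{UFTSS}$ & Possible (Prop.~\ref{prop:main})\\
\hline
\end{tabular}
\caption{The results of~\cite{DPT11} and their proofs in this paper ($^\star$: closed protocols).}
\label{table1}
\end{table}

\section{Model, Problem and Specifications}\label{sec:model}

We use the model of~\cite{DPT11}. The network is a finite connected graph of at least two anonymous processors, with distance $d$. A protocol consists of guarded rules, by which a processor reads its own and its neighbors' variables and writes its own. A processor is \emph{enabled} if one of its guards holds, and it \emph{moves} when it executes such a rule. At each step, a \emph{daemon} selects a non-empty set of enabled processors to move. A \emph{central} daemon selects only one, and a \emph{locally central} daemon never selects two neighbors.

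A processor may \emph{crash} at any time. It then never moves again, but its variables can still be read. A processor that never crashes is \emph{correct}. An execution is infinite, or ends in a configuration where all non-crashed processors are disabled; we regard such a last configuration as lasting forever.

An execution is \emph{weakly fair} if each correct processor moves infinitely often or is disabled infinitely often. It is \emph{strongly fair} if each correct processor moves infinitely often or is eventually disabled forever. An \emph{unfair} daemon admits all executions. Any finite sequence of moves extends to a strongly fair execution: keep selecting, among the enabled non-crashed processors, one that has gone longest without moving.

\paragraph{Fault-containment and Stabilization.} A specification is only enforced after some time, and at some distance from the crashes.

\begin{definition}[FTSS \cite{AH93,GP93,NA02,DPT11}]
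Fix a daemon and a specification, and allow at most $f$ crashes in all. A configuration is \emph{$(f,r)$-contained} if every execution from it satisfies the specification on the subgraph induced by the processors at distance at least $r$ from all crashed processors. A protocol is \emph{$(f,r)$-FTSS} if every execution, from any configuration, reaches an $(f,r)$-contained one.
\end{definition}

\paragraph{Unison.} Each processor $p$ has a clock $c_p\in\mathbb{N}=\{0,1,\ldots\}$. To \emph{increment} a clock is to add exactly $1$ to it. Clocks are also allowed to decrease. The \emph{drift} of an edge $\{p,q\}$ is $|c_p-c_q|$, and $\Gamma_1$ is the set of configurations in which all drifts are at most $1$.

\begin{definition}[unison]
An execution satisfies \emph{asynchronous unison} (\textbf{AU}) if the drift between correct neighbors is always at most $1$ (safety) and each correct processor increments its clock infinitely often (liveness). It satisfies \emph{uniform asynchronous unison} (\textbf{UAU}) if, in addition, it stays in $\Gamma_1$.
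\end{definition}

\begin{definition}[minimality, priority, closure]
A protocol is:
\begin{itemize}
\item \emph{minimal} if the clock is its only variable, so that its rules refer only to clocks and constants;
\item \emph{priority} if any processor $p$ whose neighbors all have clock $c_p$ or $c_p+1$ can make, alone, a finite sequence of moves in which the last one increments $c_p$ and the others leave it unchanged;
\item \emph{closed} if every single move from a configuration of $\Gamma_1$ leads to a configuration of $\Gamma_1$.
\end{itemize}
\end{definition}

Closure is not stated in~\cite{DPT11}, but the proof of its Lemma~1 counts any move out of $\Gamma_1$ as a violation of safety. To see that the assumption is needed, consider the always enabled rule ``if $c_p=0$ then $c_p:=1$ else $c_p:=0$''. Under weak fairness, every correct clock ends up alternating between $0$ and $1$. This minimal protocol, which is not closed, is therefore $(f,0)$-FTSS for \textbf{AU} on every graph and for every $f$.

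\section{Impossibility Results}\label{sec:negative}

In this section the daemon is central, which only strengthens the results, and FTSS refers to \textbf{AU}. We fix $r\in\mathbb{N}$ and put $k=r+1$. To show that a protocol is not $(f,r)$-FTSS, it suffices to give an execution, admitted by the daemon and with at most $f$ crashes, in which a correct processor at distance at least $k$ from all crashed ones \emph{starves}, that is, never changes its clock.

\subsection{Preliminaries}

Call a configuration \emph{safe} if it is in $\Gamma_1$ and no sequence of moves from it leaves $\Gamma_1$. For a closed protocol, all of $\Gamma_1$ is safe. Our first lemma is the blocking observation of~\cite{DPT11}.

\begin{lemma}\label{lem:block}
In a safe configuration, a processor $p$ that has neighbors with clocks $c_p-1$ and $c_p+1$ cannot change its clock.
\end{lemma}

\begin{proof}
The only value within $1$ of both clocks is $c_p$.
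\end{proof}

For $j\in\{1,2\}$, let $B_j$ be the chain $p_0,\ldots,p_k$ together with $j$ further processors, the \emph{tips}, each adjacent to $p_k$ only. Thus $B_1$ is a chain and $B_2$ has maximum degree $3$. Once an initial configuration is chosen, we say that a tip is \emph{home} when its clock has its initial value.

\begin{lemma}\label{lem:broom}
Consider a protocol that is priority, or closed and minimal, and that is $(1,r)$-FTSS under the strongly fair daemon on $B_j$ and on the two-processor chain. Then $B_j$ has an initial configuration $\gamma$ with the following property. Take any finite sequence of moves from $\gamma$ in which $p_0$ never moves and $p_1,\ldots,p_k$ move only while some tip is home. Then $c_{p_k}$ never changes, and afterwards each tip can get home by zero or more moves of its own.
\end{lemma}

\begin{proof}
We take for $\gamma$ a \emph{ramp}, that is, a safe configuration with $c_v=c_{p_0}+s\,d(p_0,v)$ for all $v$, where $s\in\{-1,1\}$. By Lemma~\ref{lem:block}, no move of the sequence can then be the first to change one of $c_{p_1},\ldots,c_{p_k}$. It remains to find a ramp for which the tips can get home.

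\emph{Closed minimal protocols.} Draw an arc $x\to y$ on $\{k-1,k,k+1\}$ if a processor with clock $x$, whose only neighbor has clock $k$, can move to $y$. By closure, no such move leaves this set. Let $K$ be a strongly connected component that no arc leaves. If $K=\{k\}$, the two-processor chain with both clocks at $k$ starves. So $K$ contains $k+s$ for some $s\in\{-1,1\}$. Take the ramp $c_v=k+s\,(d(p_0,v)-k)\geq0$. While $c_{p_k}=k$, the clock of a tip stays in $K$, so it can return to $k+s$.

\emph{Priority protocols.} A crash-free fair execution reaches a contained configuration. This configuration is safe, because every sequence of moves from it extends to a crash-free fair execution. In particular $c_v\leq c_{p_0}+d(p_0,v)$ for all $v$. Among the processors for which this inequality is strict, choose $v$ with the smallest clock. It would also be strict for a neighbor with clock $c_v-1$, so there is no such neighbor, and priority lets $v$ increment its clock. Repeating this never changes $c_{p_0}$, so it ends in a ramp with $s=1$. Later, a tip that is not home has clock $c_{p_k}-1$ or $c_{p_k}$, and at most two uses of priority bring it home.
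\end{proof}

\subsection{Impossibility with Two Crashes}

\begin{proposition}\label{prop:two}
For $f\geq2$, no closed protocol is $(f,r)$-FTSS on all chains, even under the strongly fair daemon.
\end{proposition}

\begin{proof}
Start the chain $p_0,\ldots,p_{2k}$ with $c_{p_i}=i$ and both ends crashed. By Lemma~\ref{lem:block} no clock ever changes, so $p_k$ starves.
\end{proof}

\subsection{Impossibility under an Unfair Daemon}

\begin{proposition}\label{prop:unfair}
No protocol is $(1,r)$-FTSS on all chains under the unfair daemon.
\end{proposition}

\begin{proof}
Run such a protocol on the chain $p_0,\ldots,p_k$ with $p_0$ crashed from the start. The execution is infinite, since $p_k$ increments infinitely often. The unfair daemon admits the same sequence of moves without any crash, and then $p_0$ starves.
\end{proof}

\subsection{Impossibility under a Weakly Fair Daemon}

\begin{proposition}\label{prop:weak}
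No priority protocol, and no closed minimal protocol, is $(1,r)$-FTSS on all chains under the weakly fair daemon.
\end{proposition}

\begin{proof}
Such a protocol is also FTSS under the strongly fair daemon. Start $B_1$ in the configuration of Lemma~\ref{lem:broom}, with $p_0$ crashed, and repeat the following phase. Visit $p_1,\ldots,p_k$ and then the tip, moving each one if it is enabled; then bring the tip home. In every phase, each correct processor moves or is found disabled, so the execution is weakly fair. By Lemma~\ref{lem:broom}, $p_k$ starves.
\end{proof}

\subsection{Impossibility under a Strongly Fair Daemon}

\begin{proposition}\label{prop:strong}
No priority protocol, and no closed minimal protocol, is $(1,r)$-FTSS on all graphs of maximum degree at most $3$ under the strongly fair daemon.
\end{proposition}

\begin{proof}
Start $B_2$ in the configuration of Lemma~\ref{lem:broom}, with $p_0$ crashed. \emph{Allow} every move of $p_1,\ldots,p_k$, and allow a move of a tip when the other tip is home. Under allowed moves some tip is always home, so Lemma~\ref{lem:broom} applies and $p_k$ starves. We must only arrange strong fairness.

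Whenever a correct processor $v$ is enabled, some sequence of allowed moves ends with a move of $v$. This is immediate unless $v$ is a tip and the other tip is not home. In that case $v$ is home, so allowed moves bring the other tip home. As the tips are not neighbors, $v$ is still enabled, and its move is now allowed.

Visit the correct processors cyclically. When visiting $v$, perform a sequence of allowed moves that ends with a move of $v$ if there is one, and skip $v$ otherwise. By the previous paragraph, a processor that is skipped once is never enabled again. All the others move infinitely often, so the execution is strongly fair.
\end{proof}

\section{The Universal Protocol for Chains and Rings}\label{sec:positive}

This section is independent of Section~\ref{sec:negative}. Every processor now has one or two neighbors, and the daemon is locally central and strongly fair.

\subsection{The Algorithm}

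Algorithm~\ref{algo} is the protocol of~\cite{DPT11} in shorter notation. The set $I_p$, called $Inter(N_p)$ there, consists of the clock values within $1$ of every neighbor of $p$. It has at least two elements exactly when $b_p-a_p\leq1$, which gives the guard of the normal rule $(N)$. Rule $(C)$ unites the two original correction rules, for $|I_p|=1$ and $|I_p|=0$. Both assign $\lfloor m_p\rfloor$ when $c_p\notin\{\lfloor m_p\rfloor,\lceil m_p\rceil\}$, that is, when $|c_p-m_p|\geq1$.

\begin{algorithm}[H]
\caption{$\mathcal{UFTSS}$ \cite{DPT11}, for processor $p$.}\label{algo}
\textbf{Variable:} $c_p\in\mathbb{N}$.\\
\textbf{Macros:}\\
- $a_p$ and $b_p$: the smallest and the largest clock of a neighbor of $p$.\\
- $m_p=(a_p+b_p)/2$ and $I_p=\{x\in\mathbb{N}: b_p-1\leq x\leq a_p+1\}$.\\
\textbf{Rules:}\\
$(N)::\ b_p-a_p\leq1\ \longrightarrow\ $ if $c_p+1\in I_p$ then $c_p:=c_p+1$ else $c_p:=\min I_p$\\
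$(C)::\ (b_p-a_p\geq2)\wedge(|c_p-m_p|\geq1)\ \longrightarrow\ c_p:=\lfloor m_p\rfloor$
\end{algorithm}

\subsection{Proof Road Map}

Lemma~\ref{lem:local} extracts three facts from the rules. Lemma~\ref{lem:active} uses the first two to show that a processor that moves infinitely often eventually meets the specification. Lemma~\ref{lem:idle} uses the third to show that every correct processor moves infinitely often.

\subsection{Proof on Chains and Rings}

Let $D_p$ be the largest drift of an edge at $p$, so that
\begin{equation}\label{eq:D}
D_p=\max\{|c_p-a_p|,\,|c_p-b_p|\}=\frac{b_p-a_p}{2}+|c_p-m_p|.
\end{equation}
Since the daemon is locally central, $a_p$ and $b_p$ do not change in a step in which $p$ moves.

\begin{lemma}\label{lem:local}
For every processor $p$:
\begin{enumerate}
\item[(i)] a move of $p$ replaces $D_p$ by a value at most $\max\{1,D_p-1\}$;
\item[(ii)] if $D_p\leq1$, a move of $p$ either increments $c_p$ or strictly decreases it;
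\item[(iii)] if $p$ is disabled, then $a_p<c_p<b_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rule $(N)$ puts $c_p$ in $I_p$, which gives $D_p\leq1$. Rule $(C)$ takes $|c_p-m_p|$ from at least $1$ to at most $1/2$, so the integer $D_p$ decreases by~\eqref{eq:D}.

(ii) By~\eqref{eq:D}, rule $(C)$ needs $D_p\geq2$, so the rule is $(N)$. The interval $I_p$ contains $c_p$ and at least one other integer. Hence $c_p+1\in I_p$ or $\min I_p<c_p$.

(iii) Both guards are false, so $|c_p-m_p|<1\leq(b_p-a_p)/2$.
\end{proof}

Fix an execution, finite or not, with at most one crash. Call a processor \emph{active} if it moves infinitely often, and \emph{idle} otherwise. After discarding a finite prefix, idle processors never move and, by strong fairness, correct idle processors are never enabled.

\begin{lemma}\label{lem:active}
Every active processor $p$ eventually satisfies $D_p\leq1$ forever, and increments its clock infinitely often.
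\end{lemma}

\begin{proof}
Let $F$ be the set of edges with an active endpoint, and let $M\geq1$ bound their drifts at some time. All edges at a moving processor are in $F$. So by Lemma~\ref{lem:local}(i) the bound $M$ persists, and an edge of $F$ has drift at most $\max\{1,M-1\}$ from the next move of one of its endpoints onward. Every edge of $F$ sees such a move. Iterating, we find that all drifts in $F$ are eventually at most $1$ forever.

From then on, by Lemma~\ref{lem:local}(ii), each move of $p$ increments or decreases $c_p$. A natural number cannot decrease forever, so infinitely many of these moves are increments.
\end{proof}

\begin{lemma}\label{lem:idle}
Every correct processor is active.
\end{lemma}

\begin{proof}
Let $p$ be correct and idle. By Lemma~\ref{lem:local}(iii), $p$ has at all times one neighbor strictly below $c_p$ and one strictly above, and it has no other neighbor. If a neighbor $q$ were active, then by Lemma~\ref{lem:active} its clock would eventually stay in the fixed set $\{c_p-1,c_p+1\}$, and yet be incremented by $1$ infinitely often. This is impossible. Hence \emph{every correct idle processor has an idle neighbor with a lower clock and an idle neighbor with a higher clock}.

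So if a correct idle processor exists, then an idle processor with the lowest clock and an idle processor with the highest clock are distinct, and neither is correct. This requires two crashes.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:main}
On every chain and every ring, $\mathcal{UFTSS}$ is $(1,0)$-FTSS for \textbf{UAU}, and hence for \textbf{AU}, under the locally central strongly fair daemon. It is closed, minimal and priority.
\end{proposition}

\begin{proof}
With at most one crash, every edge has a correct endpoint. By Lemmas~\ref{lem:active} and~\ref{lem:idle}, every execution therefore reaches $\Gamma_1$ and satisfies liveness. By Lemma~\ref{lem:local}(i), no step leaves $\Gamma_1$. So the protocol is closed, and every configuration of $\Gamma_1$ is $(1,0)$-contained for \textbf{UAU}. Finally, the clock is the only variable, and rule $(N)$ increments $c_p$ whenever all neighbors have clock $c_p$ or $c_p+1$.
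\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The proof of Lemma~\ref{lem:idle} shows the role of each restriction in Table~\ref{table1}. Strong fairness makes a correct idle processor permanently disabled. Degree two prevents its neighbors from taking turns at blocking it. A single crash cannot account for both the lowest and the highest idle clock. Section~\ref{sec:negative} exploits the failure of each of these three steps.

\paragraph{Generalization: larger drifts.} In~\cite{DPT11}, the protocol is also adapted to a permitted drift $\kappa\geq1$. The set $I_p$ becomes $\{x\in\mathbb{N}:b_p-\kappa\leq x\leq a_p+\kappa\}$, and the tests on $b_p-a_p$ in $(N)$ and $(C)$ become $b_p-a_p<2\kappa$ and $b_p-a_p\geq2\kappa$. The same proof applies. In Lemma~\ref{lem:local}, the bound in (i) is $\max\{\kappa,D_p-1\}$, the hypothesis of (ii) is $D_p\leq\kappa$, and (iii) reads $a_p+\kappa\leq c_p\leq b_p-\kappa$. In Lemma~\ref{lem:idle}, an active neighbor is then confined to $\{c_p-\kappa,c_p+\kappa\}$, where it cannot increment. We have not examined the remark of~\cite{DPT11} that the negative results also extend to $\kappa>1$.

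\paragraph{Open questions.} Our arguments leave two questions of~\cite{DPT11} on unison untouched. The first is the case of a daemon that may move neighbors simultaneously, for which Lemma~\ref{lem:local}(i) fails. The second is the case of closed protocols that are neither minimal nor priority. Propositions~\ref{prop:weak} and~\ref{prop:strong} use these two properties only through Lemma~\ref{lem:broom}, so a solution would have to escape the conclusion of that lemma.

\end{document}
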